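\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Counterexamples to Serrin's theorem in Schwarzschild manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Serrin's theorem for semilinear overdetermined problems is false in the Schwarzschild manifold of dimension $n\geq7$, where Alexandrov's theorem is known to hold. It is also false in every de Sitter--Schwarzschild or anti-de Sitter--Schwarzschild manifold of dimension $n\geq 7$ with nonzero mass. Our counterexamples form families escaping to infinity, and we show that regular families of this kind exist if and only if $n\geq7$.
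\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of J. Serrin \cite{Serrin} reads as follows: \textit{let $\Omega\subset\R^n$ be a bounded $C^2$ domain and let $f\in C^1$. If, for some constant $c>0$, the problem
\begin{equation}\label{pb}
\begin{cases}
\Delta u+f(u)=0 &\mbox{in }\Omega,\\
u>0 &\mbox{in }\Omega,\\
u=0,\quad|\nabla u|=c &\mbox{on }\partial\Omega
\end{cases}
\end{equation}
has a solution $u\in C^2(\overline\Omega)$, then $\Omega$ is a ball and $u$ is radial.} Its model is Alexandrov's theorem \cite{Alex}, by which closed embedded hypersurfaces of constant mean curvature are spheres, and both are proved by moving planes. For $f\equiv1$ there is a second proof, due to H. Weinberger \cite{Weinberger}, which combines a $P$-function with the Pohozaev identity.

On Riemannian manifolds the two theorems have behaved alike. Serrin's theorem, like Alexandrov's, holds in hyperbolic space and in the hemisphere \cite{KP,Molzon} (see also \cite{CV}) and fails in the whole sphere \cite{FMW,RSW}. Near a nondegenerate critical point of the scalar curvature there are small spheres of constant mean curvature \cite{Ye}, and also small domains on which overdetermined problems are solvable \cite{FM,PS} (see also \cite{DEP}). The natural setting in which to compare the two theorems further is the following.

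\begin{definition}
A warped product manifold is a product $M=I\times N$, where $I$ is an open interval and $(N,g_N)$ is a connected Riemannian manifold of dimension $n-1$, with the metric $g=dt\otimes dt+\s^2(t)g_N$ for a smooth function $\s>0$.
\end{definition}

S. Brendle \cite{Brendle} extended Alexandrov's theorem to a large class of warped products, whose main features are $\s'>0$ and a nonincreasing scalar curvature. The basic example is the Schwarzschild manifold of dimension $n\geq3$ and mass $m>0$,
\begin{equation}\label{Schw}
M=\Big\{x\in\R^n:|x|^{n-2}>\frac m2\Big\},\qquad g=\Big(1+\frac{m}{2|x|^{n-2}}\Big)^{\frac4{n-2}}g_{\R^n}\,.
\end{equation}
There, every closed embedded hypersurface of constant mean curvature is a slice $\{|x|=\mathrm{const}\}$.

Less is known about \eqref{pb}. Extending \cite{Ron}, A. Farina and A. Roncoroni \cite{FR} proved rigidity for $f(u)=1+nku$ in warped products with $\s'\geq0$, $\s'\not\equiv0$, under the assumptions
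\begin{equation}\label{comp}
\ric_M\geq(n-1)kg\qquad\text{and}\qquad\int_\Omega\Big(k\s'+\frac{(\s''\s^{n-1})'}{n\s^{n-1}}\Big)u^2\geq0\,.
\end{equation}
Related results are in \cite{FRS,GLS}. In the Schwarzschild manifold, with $k=0$, the second condition holds with equality but the first one fails. This raises the question whether Serrin's theorem holds in the manifolds covered by Brendle's theorem. In \eqref{Schw} it would say that \eqref{pb} has no solution on a relatively compact domain, except possibly one bounded by slices. We prove that the answer is negative.

We need some notation. All nonlinearities are smooth on $[0,\infty)$ and are extended smoothly to $\R$. For $\tau>0$ let $U_\tau$ solve
\begin{equation}\label{ode}
U''+\frac{n-1}rU'+f(U)=0,\qquad U(0)=\tau,\quad U'(0)=0\,.
\end{equation}
We call $\tau$ \emph{admissible} if $U_\tau$ has a first zero $R_\tau$ and $U_\tau'<0$ on $(0,R_\tau]$. The admissible values form an open set, which is $(0,\infty)$ if $f>0$ on $[0,\infty)$. For a continuous weight $\varpi>0$ on an interval $(0,R]$ with $\int_0^Rr^4\varpi<\infty$, set
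\begin{equation}\label{Lambda}
\Lambda(\varpi)=\inf_{\zeta\in H^1_{\rm loc}((0,R])}\frac{\displaystyle\int_0^R\Big(\zeta'^2+\frac{n+1}{r^2}(\zeta-r^3)^2\Big)\varpi\,dr}{\displaystyle\int_0^Rr^4\varpi\,dr}\,,
\qquad\Gamma_n=\frac{9(n^2-1)}{2(n-2)(n+4)}\,.
\end{equation}
We write $\Lambda_f(\tau)$ for the value of $\Lambda$ on the weight $r^{n-1}U_\tau'^2$ over $(0,R_\tau]$. The relevant condition on $f$ is
\begin{equation}\label{H}
f>0\ \text{ on }[0,\infty)\qquad\text{and}\qquad\Lambda_f(\tau)>\Gamma_n\ \text{ for some }\tau>0\,.
\end{equation}
Our first result is the following.

\begin{theorem}\label{T1}
Let $(M,g)$ be the Schwarzschild manifold of dimension $n\geq7$. Condition \eqref{H} holds for
\begin{equation}\label{f1}
f(u)=(n-5)(u+\delta)^{\frac{n+5}{n+1}}+(n+5)(u+\delta)^{\frac{n+9}{n+1}},\qquad\delta>0\text{ small},
\end{equation}
and, when $n\geq19$, for
\begin{equation}\label{f2}
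f(u)=(1+u)^\kappa,\qquad\kappa-\frac{n+2}{n-2}>0\text{ small}.
\end{equation}
If $f$ satisfies \eqref{H}, there are $d,D>0$ such that every $p$ with $|p|>d$ is the maximum point of a solution of \eqref{pb}, for some $c=c(p)>0$, on a domain $\Omega_p\subset\{|x-p|<D\}$. The closure of $\Omega_p$ is contained in $M$ and is diffeomorphic to a closed ball, and $\Omega_p$ is not a metric ball.
\end{theorem}

Thus, for one fixed positive, increasing and convex nonlinearity, the whole end of $M$ is covered by nontrivial Serrin domains. None of them encloses the horizon.

The second result concerns warped products with $\s'>0$, a fiber of constant sectional curvature, and constant scalar curvature $n(n-1)k$. They include the de Sitter--Schwarzschild and anti-de Sitter--Schwarzschild manifolds, and on all of them the integrand in \eqref{comp} vanishes identically. In this class Serrin's theorem characterizes the space forms, even locally.

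\begin{theorem}\label{T2}
Let $(M,g)$ be a warped product manifold of dimension $n\geq7$ with $\s'>0$, constant scalar curvature and a fiber of constant sectional curvature. Assume that $(M,g)$ does not have constant sectional curvature, and let $f$ satisfy \eqref{H}. Then, for every $p\in M$ and every small $\eps>0$, problem \eqref{pb} with nonlinearity $\eps^{-2}f$ is solvable on a domain which contains $p$, has diameter $O(\eps)$, and is not a metric ball.
\end{theorem}

Our last result shows that the dimension $7$ is sharp for the phenomenon in Theorem \ref{T1}. Fix $f$. We say that solutions $(\Omega_j,u_j)$ of \eqref{pb} in \eqref{Schw} form an \emph{outlying sequence} if, after translations by points $p_j$ with $|p_j|\to\infty$, they converge in $C^{2,\alpha}$ to a nondegenerate limit. Precisely, $\Omega_j=p_j+\Theta_j(\Omega)$ for a bounded $C^{2,\alpha}$ domain $\Omega$ and embeddings $\Theta_j\to\mathrm{id}$ in $C^{2,\alpha}(\overline\Omega)$, and $u_j(p_j+\Theta_j)\to u$ in $C^{2,\alpha}(\overline\Omega)$, where $u>0$ in $\Omega$ and $\nabla u\neq0$ on $\partial\Omega$.

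\begin{theorem}\label{T3}
The Schwarzschild manifold of dimension $n\geq3$ contains an outlying sequence for some smooth $f$ if and only if $n\geq7$. For $f\equiv1$ it contains none, in any dimension.
\end{theorem}

Let us add some comments on these statements.

\medskip

We know of no earlier example of a manifold in which Alexandrov's theorem holds and Serrin's theorem fails. Theorem \ref{T1} involves only the end of $M$. It therefore applies also to complete rotationally symmetric manifolds, with $\s'>0$ and nonincreasing scalar curvature, which coincide with \eqref{Schw} outside a compact set.

Theorem \ref{T3} is not a global rigidity theorem. We do not decide whether Serrin's theorem holds in the Schwarzschild manifold for all domains when $n\leq6$, or when $f\equiv1$. Our results do show that any such theorem must restrict either the dimension or the nonlinearity.

\medskip

The proofs use a Lyapunov--Schmidt reduction in the spirit of \cite{Ye,PS,FM}. The word ``outlying'' and the plan of detecting an obstruction of second order in the mass come from the work of Brendle and Eichmair \cite{BE} on constant mean curvature spheres. In \cite{Ye,PS,FM} the obstruction to perturbing a ball is the gradient of the scalar curvature, which vanishes identically here. We compute the next term and find that it is a multiple of
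\begin{equation}\label{force}
\big(\Lambda_f(\tau)-\Gamma_n\big)\,\nabla|\mathring{\ric}|^2,
\end{equation}
where $\mathring{\ric}$ is the traceless Ricci tensor. The second factor never vanishes, so the obstruction cannot be removed by moving the center. The new point is that, exactly when $n\geq7$, it can be removed by changing the height $\tau$. Heuristically, $\Gamma_n$ measures the isoperimetric gain that the curvature offers to each level set of $u$, while $\Lambda_f$ measures the cost of deforming different level sets by different amounts. This cost has no counterpart for a single hypersurface.

\medskip

\noindent{\bf Organization of the paper.} Section \ref{Prel} contains the study of $\Lambda$, the reduction and the computation of the obstruction. The theorems are proved in Section \ref{Proofs}. The conformal coordinates that we use are constructed in Appendix \ref{App}.

\section{Preliminaries}\label{Prel}

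In Subsection \ref{S1} we compare $\Lambda$ with $\Gamma_n$. In Subsection \ref{S2} we solve \eqref{pb} up to an error in the Neumann condition, and in Subsection \ref{S3} we compute this error by a Pohozaev-type identity. Throughout, $n\geq3$ and
$$
b=\frac2{n-2},\qquad a=\frac{2n}{n-2}=nb=2+2b\,.
$$
In Subsections \ref{S2} and \ref{S3}, $y\in\R^n$ and $r=|y|$, and operators and integrals are Euclidean unless a metric is indicated.

\subsection{A one-dimensional problem}\label{S1}

The number $\Lambda(\varpi)$ does not change if $\varpi$ is multiplied by a constant or if the variable is dilated. The numerator in \eqref{Lambda} is finite exactly on the Hilbert space $\mathcal X=\{\zeta:\int_0^R(\zeta'^2+r^{-2}\zeta^2)\varpi<\infty\}$, and it has a unique minimizer there. This minimizer is the only $\zeta\in\mathcal X$ with
\begin{equation}\label{EL}
(\varpi\zeta')'=\frac{n+1}{r^2}\,\varpi\,(\zeta-r^3),\qquad\zeta'(R)=0\,.
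\end{equation}
No boundary term appears at the origin: for $\zeta,\tilde\zeta\in\mathcal X$ the function $r^{-1}\varpi\zeta'\tilde\zeta$ is integrable, so $\varpi\zeta'\tilde\zeta\to0$ along a sequence $r\to0$. Testing \eqref{EL} with $\zeta-r^3$ and with $r^3$ gives
\begin{equation}\label{tests}
\Lambda(\varpi)\int_0^Rr^4\varpi=3\int_0^Rr^2\zeta'\varpi=-(n+1)\int_0^Rr(\zeta-r^3)\varpi\,.
\end{equation}
We also have
\begin{equation}\label{zetapos}
\zeta(R)>0\,.
\end{equation}
Indeed $\zeta\geq0$, since replacing $\zeta$ by $|\zeta|$ does not increase the quotient. If $\zeta(R)=0$, then \eqref{EL} would give $\zeta'>0$, hence $\zeta<0$, just to the left of $R$.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(i)] If $3\leq n\leq6$, then $\Lambda(\varpi)<\Gamma_n$ for every weight $\varpi$.
\item[(ii)] Let $q>-5$, let $\gamma$ be the positive root of $\gamma(\gamma+q-1)=n+1$, and assume $\gamma\neq3$. Then $\Lambda(r^q)=9(n+1)(q+\gamma+2)^{-2}$.
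\item[(iii)] Let $\varpi$ be continuous and positive on $(0,\infty)$ and bounded near $0$. If $r^{-q}\varpi$ has a positive finite limit at infinity, with $q>-5$, then $\liminf_{R\to\infty}\Lambda(\varpi|_{(0,R]})\geq\Lambda(r^q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\zeta=\frac{n+1}{n+10}r^3$ the quotient in \eqref{Lambda} equals $\frac{9(n+1)}{n+10}$, whatever the weight. This function is not the minimizer, because $\zeta'(R)\neq0$. Hence
$$
\Lambda(\varpi)-\Gamma_n<\frac{9(n+1)}{n+10}-\Gamma_n=\frac{9(n+1)^2(n-6)}{2(n-2)(n+4)(n+10)}\leq0\,.
$$

(ii) Take $R=1$. Since $n+1-3(q+2)=(\gamma-3)(q+\gamma+2)$, the function
$$
\zeta=A\Big(r^3-\frac3\gamma r^\gamma\Big),\qquad A=\frac{n+1}{(\gamma-3)(q+\gamma+2)},
$$
solves \eqref{EL}. It belongs to $\mathcal X$ because $q>-5$ and $2\gamma+q-1>0$. By \eqref{tests},
$$
\frac{\Lambda(r^q)}{q+5}=9A\Big(\frac1{q+5}-\frac1{q+\gamma+2}\Big),
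$$
which is the stated formula.

(iii) After dilation to $(0,1]$ and multiplication by constants, the weights $\varpi_R$ converge to $r^q$ locally uniformly on $(0,1]$, and $\int_0^1r^4\varpi_R\to\int_0^1r^{q+4}$. The corresponding minimizers are bounded in $H^1(\delta,1)$ for each $\delta>0$. We pass to a weak limit, use lower semicontinuity on $(\delta,1)$, and let $\delta\to0$.
\end{proof}

\begin{proposition}\label{P1}
If $f>0$ on $[0,\infty)$, then $\Lambda_f(\tau)<\Gamma_n$ for small $\tau$, and for all $\tau$ if $f\equiv1$. The function \eqref{f1} satisfies \eqref{H} when $n\geq7$, and \eqref{f2} does when $n\geq19$.
\end{proposition}

\begin{proof}
By Lemma \ref{L1}(ii), $\Lambda(r^q)-\Gamma_n$ has the sign of
\begin{equation}\label{crit}
2n+6-\frac{10}{n-1}-(q+\gamma+2)^2 .
\end{equation}

From \eqref{ode} we get $-U_\tau'(r)=r\int_0^1s^{n-1}f(U_\tau(rs))\,ds$. So the ratio of $r^{n-1}U_\tau'^2$ to $r^{n+1}$ is constant if $f\equiv1$, and in general it tends uniformly to a positive constant as $\tau\to0$. For $q=n+1$ we have $\gamma=1$ and $(q+\gamma+2)^2=(n+4)^2$, so \eqref{crit} is negative. This proves the first assertion.

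Next let $f$ be as in \eqref{f1}. Multiplying $f$ by a positive constant only dilates $U_\tau$, so we may replace $f$ by $\frac{n+1}4f$. The function $W=(1+r^2)^{-\frac{n+1}4}$ satisfies
$$
-\Delta W=\frac{n+1}4\Big((n-5)W^{\frac{n+5}{n+1}}+(n+5)W^{\frac{n+9}{n+1}}\Big).
$$
Hence $U_{1-\delta}=W-\delta$, and its first zero tends to infinity as $\delta\to0$. The weight $r^{n-1}W'^2$ is asymptotic to a multiple of $r^{-4}$. For $q=-4$ we have $\gamma=\frac12(5+\sqrt{4n+29})$, and \eqref{crit} equals
$$
n-\frac32-\frac{10}{n-1}-\frac12\sqrt{4n+29}\,.
$$
This is increasing in $n$, and at $n=7$ it equals $\frac16(23-\sqrt{513})>0$. Lemma \ref{L1}(iii) gives \eqref{H}.

Finally let $f$ be as in \eqref{f2}. For $\kappa>\frac{n+2}{n-2}$, the radial solution of $\Delta W+W^\kappa=0$ with $W(0)=1$ is positive on $\R^n$, and $r^{2/(\kappa-1)}W$ has a positive finite limit at infinity \cite{JL,Wang}. Since $-W'=r^{1-n}\int_0^rs^{n-1}W^\kappa\,ds$, the weight $r^{n-1}W'^2$ is asymptotic to a multiple of $r^q$, with $q=n-3-\frac4{\kappa-1}$. Moreover
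$$
1+U_\tau(r)=(1+\tau)\,W\big((1+\tau)^{\frac{\kappa-1}2}r\big),
$$
so $\liminf_{\tau\to\infty}\Lambda_f(\tau)\geq\Lambda(r^q)$ by Lemma \ref{L1}(iii). As $\kappa\to\frac{n+2}{n-2}$ we have $q\to-1$, and \eqref{crit} tends to $n-\frac{10}{n-1}-4\sqrt{n+2}$. This is positive for $n\geq19$.
\end{proof}

\subsection{A reduction result}\label{S2}

Fix $\alpha\in(0,1)$ and a compact interval $J$ of admissible values, and let $L=10\max_JR_\tau$. For $\tau\in J$ we write
$$
U=U_\tau,\qquad R=R_\tau,\qquad c_\tau=-U'(R),\qquad\varpi=r^{n-1}U'^2 .
$$
Note that $U''(0)=-f(\tau)/n<0$, since $U$ is not constant. For small $w\in C^8(\overline B_L)$ consider the metric
$$
g_w=\psi^{2b}g_{\R^n},\qquad\psi=1+w\,.
$$
Then $\Delta_{g_w}u=\psi^{-a}\dive(\psi^2\nabla u)$ and $|\nabla u|_{g_w}=\psi^{-b}|\nabla u|$.

As in the partial hodograph method, we describe both the domain and the function by a single unknown $\varphi\in C^{2,\alpha}(\overline B_1)$. Let $\chi$ be a smooth function which vanishes near $0$ and has $\chi(1)=1$. For $z\in\overline B_1$ put
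\begin{equation}\label{param}
\Phi(z)=Rz+\frac{\varphi(z)\chi(|z|)}{c_\tau}\,z,\qquad
v(z)=U(R|z|)+\varphi(z)\Big(1+\frac{\chi(|z|)\,|z|\,U'(R|z|)}{c_\tau}\Big).
\end{equation}
For small $\varphi$, let $\Omega=\Phi(B_1)$ and $u=v\circ\Phi^{-1}$. Then $u=0$ on $\partial\Omega$. If $\varphi$ is small in $C^2$ and $\nabla\varphi(0)=0$, then $u>0$ in $\Omega$ and $u$ attains its maximum at the origin. At $\varphi=0$, the first variation of $u$ at a fixed point is $\dot u(Rz)=\dot\varphi(z)$, and the normal velocity of $\partial\Omega$ is $\dot u/c_\tau$.

\begin{proposition}\label{P2}
For $\tau\in J$ and $w$ sufficiently small, the system
\begin{equation}\label{red}
\begin{cases}
\Delta_{g_w}u+f(u)=0&\mbox{in }\Omega,\\
|\nabla u|_{g_w}(\Phi(z))=c+\lambda\cdot z&\mbox{for }z\in\partial B_1,\\
\varphi(0)=0,\quad\nabla\varphi(0)=0
\end{cases}
\end{equation}
has exactly one solution $(\varphi,c,\lambda)\in C^{2,\alpha}(\overline B_1)\times\R\times\R^n$ in a fixed neighbourhood of $(0,c_\tau,0)$. This solution is a $C^2$ function of $(\tau,w)$.
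\end{proposition}

\begin{proof}
Pulled back by $\Phi$, the system defines a $C^2$ map with values in $C^{0,\alpha}(\overline B_1)\times C^{1,\alpha}(\partial B_1)\times\R^{n+1}$. It vanishes at $w=0$, $(\varphi,c,\lambda)=(0,c_\tau,0)$. The linearized system there is
\begin{equation}\label{lin}
\begin{cases}
\Delta\dot u+f'(U)\dot u=-2U'\partial_r\dot w-2bf(U)\dot w&\mbox{in }B_R,\\[2pt]
-\partial_r\dot u+\dfrac{U''}{U'}\,\dot u=\dot c+\dot\lambda\cdot\dfrac yR+bc_\tau\dot w&\mbox{on }\partial B_R,\\[4pt]
\dot u(0)=0,\quad\nabla\dot u(0)=0\,.
\end{cases}
\end{equation}
For $\dot w=0$ this is a Robin problem with $n+1$ additional unknowns and $n+1$ additional equations. The corresponding operator is therefore Fredholm of index zero, and by the implicit function theorem it suffices to show that it is injective.

Expand $\dot u$ in spherical harmonics. The components of degree $0$ and $1$ are regular solutions of linear ordinary differential equations, determined by $\dot u(0)$ and $\nabla\dot u(0)$ respectively. So they vanish, and then $\dot c=0$ and $\dot\lambda=0$. Write a component of degree $\ell\geq2$ as $U'\eta\,Y_\ell$, where $\eta=O(r)$ and $\eta'=O(1)$ at the origin. Differentiating \eqref{ode}, we find
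\begin{equation}\label{mode}
\big(\Delta+f'(U)\big)(U'\eta\,Y_\ell)=\frac{Y_\ell}{r^{n-1}U'}\Big((\varpi\eta')'-\frac{(\ell-1)(\ell+n-1)}{r^2}\varpi\eta\Big),
\end{equation}
and the boundary condition becomes $\eta'(R)=0$. Multiplying the bracket by $\eta$ and integrating gives $\eta=0$.
\end{proof}

When $\lambda=0$ we have a solution of \eqref{pb} for the metric $g_w$. We next compute the response to a quadrupole. Define harmonic polynomials $Z_\ell$, homogeneous of degree $\ell$, by
\begin{equation}\label{K}
K_s(y):=(1-2sy_1+s^2|y|^2)^{-\frac{n-2}2}=\sum_{\ell\geq0}s^\ell Z_\ell(y)\,.
\end{equation}
Up to a factor, $Z_\ell$ is the only such polynomial which is \emph{axially symmetric}, that is, invariant under the orthogonal maps fixing $e_1$. Explicitly,
\begin{equation}\label{Z}
Z_2=\frac{n-2}2(ny_1^2-|y|^2),\qquad Z_3=\frac{n(n-2)}6\big((n+2)y_1^3-3y_1|y|^2\big),\qquad\partial_1Z_3=nZ_2\,.
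\end{equation}
We write $Z_2=r^2Y$.

\begin{lemma}\label{L2}
For $\dot w=Z_2$, the solution of \eqref{lin} is $\dot c=0$, $\dot\lambda=0$, $\dot u=bU'\xi Y$, where
\begin{equation}\label{xi}
\xi=\frac{r^3}3+\beta\zeta,\qquad\beta=\frac{2(n-2)}{3(n+1)},
\end{equation}
and $\zeta$ is the minimizer of \eqref{Lambda} for the weight $\varpi$. The normal velocity of $\partial\Omega$ is $-b\xi(R)Y$.
\end{lemma}

\begin{proof}
By injectivity, $\dot c$ and $\dot\lambda$ vanish and $\dot u$ is a radial multiple of $Y$. We write it as $bU'\xi Y$, with $\xi=O(r)$ and $\xi'=O(1)$. Equation \eqref{ode} gives $2r^{n-1}f(U)U'=-\varpi'-\frac{n-1}r\varpi$. Using this and \eqref{mode}, the system \eqref{lin} becomes
$$
(\varpi\xi')'-\frac{n+1}{r^2}\varpi\xi=-2(n-2)r\varpi-2r^{n+1}f(U)U'=(r^2\varpi)'-(n-1)r\varpi,\qquad\xi'(R)=R^2 .
$$
The substitution \eqref{xi} turns this into \eqref{EL}, and $\zeta\in\mathcal X$.
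\end{proof}

\begin{lemma}\label{L3}
Let $\tau_j\in J$ and $w_j=\epsilon_j(Z_2+\beta_0r^2+o(1))$ in $C^8(\overline B_L)$, where $\beta_0\in\R$ and $0\neq\epsilon_j\to0$. Then, for large $j$, the domain $\Omega_j$ given by Proposition \ref{P2} is not a metric ball of $g_{w_j}$.
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, $\Omega_j$ is the ball of center $y_j$ and radius $\rho_j$. We may assume $\tau_j\to\tau$. By Lemma \ref{L2}, and since the response to $r^2$ is radial, $\partial\Omega_j$ is a radial graph
$$
r=R_{\tau_j}+\epsilon_j\big(\mathrm{const}-b\xi(R)Y\big)+o(\epsilon_j)\,.
$$
As $g_{w_j}=g_{\R^n}+O(\epsilon_j)$, it follows that $y_j=O(\epsilon_j)$. By the first variation of length, the distance from $y_j$ to a point $y\in\partial\Omega_j$ is $|y-y_j|+b\int_{[y_j,y]}w_j+O(\epsilon_j^2)$. Hence the same graph is given by
$$
r=\rho_j+y_j\cdot\frac y{|y|}-\epsilon_j\frac{bR^3}3(Y+\beta_0)+o(\epsilon_j)\,.
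$$
Comparing the components of degree two, we get $\xi(R)=R^3/3$, that is $\zeta(R)=0$. This contradicts \eqref{zetapos}.
\end{proof}

\subsection{A Pohozaev-type identity}\label{S3}

For the solution given by Proposition \ref{P2} we set
$$
G(u)=\int_0^uf-\frac{c^2}2,\qquad S=\psi|\nabla u|^2-a\psi^{a-1}G(u),\qquad\F(\tau,w)=\int_\Omega S\,\partial_1w\,.
$$
For $w=0$, the function $S$ is the radial function $S_0=U'^2-aG(U)$.

\begin{proposition}\label{P3}
Let $w$ be small and axially symmetric. Then $\lambda=0$ if and only if $\F(\tau,w)=0$.
\end{proposition}

\begin{proof}
By uniqueness, $\lambda=\lambda_1e_1$. The equation $\dive(\psi^2\nabla u)=-\psi^af(u)$ gives
$$
\dive(\psi^2\partial_1u\,\nabla u)-\partial_1\Big(\frac12\psi^2|\nabla u|^2-\psi^aG(u)\Big)=-S\,\partial_1w\,.
$$
On $\partial\Omega$ the gradient of $u$ is parallel to the outer normal $\nu$, and we have $G=-c^2/2$ and $\psi^2|\nabla u|^2=\psi^a(c+\lambda_1z_1)^2$, where $z=\Phi^{-1}(y)$. Integrating over $\Omega$, we obtain
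$$
\frac{\lambda_1}2\int_{\partial\Omega}\psi^a(2c+\lambda_1z_1)\,z_1\nu_1=-\F(\tau,w)\,.
$$
As $w\to0$ the integral on the left tends to $2c_\tau|\partial B_R|/n>0$.
\end{proof}

The following expansion is the key step of the paper.

\begin{proposition}\label{P4}
Uniformly for $\tau\in J$,
\begin{equation}\label{exp}
\F(\tau,w)=\int_{B_R}S_0\,\partial_1w+Q_\tau(\partial_1w,w)+O(\|w\|_{C^8}^3)\,,
\end{equation}
where $Q_\tau$ is a bounded bilinear form on $C^7\times C^8$, depending continuously on $\tau$. It vanishes on pairs of radial multiples of spherical harmonics of different degrees. Moreover
\begin{equation}\label{Q}
Q_\tau(Z_2,Z_2)=b^2\beta^2\Big(\int_{\mathbb S^{n-1}}Y^2\Big)\Big(\int_0^Rr^4\varpi\Big)\big(\Lambda_f(\tau)-\Gamma_n\big).
\end{equation}
\end{proposition}

\begin{proof}
After the change of variables $\Phi$, the functional $h\mapsto\int_\Omega Sh$ on $C^7(\overline B_L)$ is seen to be a $C^2$ function of $(\tau,w)$. Let $Q_\tau(h,\dot w)$ be its derivative at $w=0$ in the direction $\dot w$. Then \eqref{exp} is Taylor's formula. The system \eqref{red} is equivariant under $O(n)$, so $Q_\tau$ is $O(n)$-invariant, and the orthogonality follows from Schur's lemma.

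To prove \eqref{Q} we use Lemma \ref{L2}. Since $S_0'=2U'U''-af(U)U'$, the variation of $S$ for $\dot w=Z_2$ is
$$
\dot S=\big(r^2U'^2-a(a-1)r^2G(U)+2bU'^2\xi'+bS_0'\xi\big)Y .
$$
Put $\mathcal Q=Q_\tau(Z_2,Z_2)/\int_{\mathbb S^{n-1}}Y^2$. The motion of the boundary contributes $-bR^{n+1}S_0(R)\xi(R)$ to $\mathcal Q$. This term cancels when we integrate by parts the one containing $S_0'$, and so
\begin{equation}\label{Q1}
\mathcal Q=\int_0^R(r^4+2br^2\xi')\varpi-a(a-1)\int_0^Rr^{n+3}G(U)-b\int_0^RS_0\,(r^{n+1}\xi)' .
\end{equation}
The function $P=\frac12U'^2+G(U)$ satisfies $P(R)=0$ and $P'=-\frac{n-1}rU'^2$. Hence, for any $C^1$ function $h$ with $h(0)=0$,
$$
\int_0^RG(U)\,h'=\int_0^RU'^2\Big(\frac{n-1}r\,h-\frac12h'\Big).
$$
We apply this with $h=r^{n+4}$ and with $h=r^{n+1}\xi$. Using $a=nb$ and $1+\frac a2=(n-1)b$, we get
$$
\int_0^Rr^{n+3}G(U)=\frac{n-6}{2(n+4)}\int_0^Rr^4\varpi,\qquad
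\int_0^RS_0\,(r^{n+1}\xi)'=(n-1)b\int_0^R(r\xi+r^2\xi')\varpi\,.
$$
Since $2=(n-2)b$ and $1-\frac{a(a-1)(n-6)}{2(n+4)}=b^2\,\frac{n^2+4}{n+4}$, formula \eqref{Q1} becomes
\begin{equation}\label{Q2}
\mathcal Q=b^2\int_0^R\Big(\frac{n^2+4}{n+4}\,r^4-(n-1)r\xi-r^2\xi'\Big)\varpi\,.
\end{equation}
Write $\Lambda=\Lambda_f(\tau)$ and $\mu=\int_0^Rr^4\varpi$. By \eqref{tests},
$$
\int_0^R\big((n-1)r\zeta+r^2\zeta'\big)\varpi=(n-1)\mu-\frac{n-1}{n+1}\Lambda\mu+\frac13\Lambda\mu=(n-1-\beta\Lambda)\,\mu\,.
$$
Substituting \eqref{xi} into \eqref{Q2}, we obtain
$$
\frac{\mathcal Q}{b^2\mu}=\frac{n^2+4}{n+4}-\frac{n+2}3-(n-1)\beta+\beta^2\Lambda=\beta^2\Lambda-\frac{2(n-1)(n-2)}{(n+1)(n+4)}=\beta^2(\Lambda-\Gamma_n)\,.\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{Proofs}

We now combine the results above with the coordinates of Appendix \ref{App}.

\begin{proof}[Proof of Theorem \ref{T1}]
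The assertions about \eqref{f1} and \eqref{f2} are contained in Proposition \ref{P1}. Let $f$ satisfy \eqref{H}. By the same proposition there are $0<\tau_1<\tau_2$ with $\Lambda_f(\tau_1)<\Gamma_n<\Lambda_f(\tau_2)$. Take $J=[\tau_1,\tau_2]$. By \eqref{Q},
\begin{equation}\label{signs}
Q_{\tau_1}(Z_2,Z_2)<0<Q_{\tau_2}(Z_2,Z_2)\,.
\end{equation}

Let $|p|$ be large. By Lemma \ref{LA1} there is a chart centered at $p$ and defined on $\overline B_L$ in which $g=g_{w_p}$. The function $w_p$ is harmonic and axially symmetric, $\nabla w_p(0)=0$, and
$$
w_p=\epsilon\big(Z_2+sZ_3+O(s^2)\big),\qquad\epsilon=\frac m2s^n,
$$
where $s>0$ and $s\to0$ as $|p|\to\infty$. The linear term in \eqref{exp} is exactly zero by the mean value property, because $S_0$ is radial and $\partial_1w_p$ is harmonic and vanishes at the origin. Since $\partial_1Z_2$ has degree one, we have $Q_\tau(\partial_1Z_2,Z_2)=Q_\tau(\partial_1Z_2,Z_3)=0$. Using \eqref{Z} and $\epsilon=O(s^2)$, we conclude that
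\begin{equation}\label{main}
\F(\tau,w_p)=n\epsilon^2s\,\big(Q_\tau(Z_2,Z_2)+O(s)\big)
\end{equation}
uniformly on $J$.

By \eqref{signs}, for $|p|$ large the continuous function $\tau\mapsto\F(\tau,w_p)$ has opposite signs at the ends of $J$. It therefore vanishes at some $\tau(p)$, and there $\lambda=0$ by Proposition \ref{P3}. The solution of \eqref{red} then solves \eqref{pb} on a domain $\Omega_p=\Phi(B_1)$ and attains its maximum at $p$. The chart is close to a Euclidean isometry, which gives $\Omega_p\subset\{|x-p|<L\}$. By Lemma \ref{L3}, $\Omega_p$ is not a metric ball when $|p|$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $J$ as before, and let $g=\psi^{2b}g_{\R^n}$ in the chart of Lemma \ref{LA2}. After dilating the coordinates, the metric $\eps^{-2}g$ becomes $g_{w_\eps}$, with
$$
w_\eps(y)=\psi(\eps y)-1=\eps^2\psi_2+\eps^3\psi_3+\eps^4\psi_4+\eps^5\psi_5+O(\eps^6)\,.
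$$
Here $\psi_j$ is a homogeneous polynomial of degree $j$, $\psi_2=\beta_1r^2+\beta_2Z_2$, $\psi_3=\beta_3Z_3$, $\Delta\psi_5$ is a multiple of $Z_3$, and $\beta_2\beta_3\neq0$.

Each of $\partial_1\psi_2,\dots,\partial_1\psi_5$ has zero mean on spheres centered at the origin. Indeed $\partial_1\psi_2$ and $\partial_1\psi_4$ are odd, $\partial_1\psi_3$ is a multiple of $Z_2$, and $\partial_1\psi_5$ is a homogeneous quartic whose Laplacian is a multiple of $Z_2$. So the linear term in \eqref{exp} is $O(\eps^6)$. By orthogonality, $Q_\tau(\partial_1\psi_2,\psi_2)$, $Q_\tau(\partial_1\psi_2,\psi_3)$ and $Q_\tau(\partial_1\psi_3,r^2)$ all vanish. Hence
$$
\F(\tau,w_\eps)=n\beta_2\beta_3\,\eps^5\,Q_\tau(Z_2,Z_2)+O(\eps^6)\,.
$$
As before, \eqref{signs} and Proposition \ref{P3} give a solution of \eqref{pb} for the metric $\eps^{-2}g$. This is a solution for the metric $g$ and the nonlinearity $\eps^{-2}f$. By Lemma \ref{L3}, applied with $\epsilon_j=\beta_2\eps_j^2$, its domain is not a metric ball when $\eps$ is small.
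\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $n\geq7$. In the proof of Theorem \ref{T1}, take points $p_j\to\infty$ along a ray and pass to a subsequence along which $\tau(p_j)$ converges. The resulting solutions form an outlying sequence.

Conversely, let $(\Omega_j,u_j)$ be an outlying sequence, with boundary constants $c_j$. Its limit $(\Omega,u)$ solves \eqref{pb} in $\R^n$. By \cite{Serrin,GNN}, $\Omega$ is a ball and $u$ is radial, with negative radial derivative away from the center. Thus $u=U_\tau$ for an admissible $\tau$. The maximum points of $u_j(p_j+\cdot)$ converge to the center of the ball, so we may assume that $p_j$ is a maximum point of $u_j$. Then $\tau_j=u_j(p_j)\to\tau$. We take for $J$ a small interval around $\tau$ and work in the chart of Lemma \ref{LA1} centered at $p_j$.

We claim that, along a subsequence, $(\Omega_j,u_j)$ has the form \eqref{param} with height $\tau_j$ and with $\varphi_j\to0$ in $C^{2,\alpha/2}$. Extend $u_j$ to $\overline B_L$ with bounded $C^{2,\alpha}$ norm. Along a subsequence, the extensions converge in $C^{2,\alpha/2}$ to an extension of $U_\tau$. For each $z\in\overline B_1$, regard
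$$
u_j(\Phi(z))-v(z)=0
$$
as an equation for the number $\varphi(z)$. In the limit it is solved by $\varphi(z)=0$, and there the derivative of the left-hand side with respect to $\varphi(z)$ is $-1$. The implicit function theorem gives solutions $\varphi_j$ which are bounded in $C^{2,\alpha}$ and tend to $0$ in $C^2$, hence in $C^{2,\alpha/2}$. Near $\partial B_R$ the zero set of $u_j$ is $\partial\Omega_j$, so $\Omega_j=\Phi(B_1)$. This proves the claim.

By the choice of $p_j$ and $\tau_j$, we have $\varphi_j(0)=0$ and $\nabla\varphi_j(0)=0$. So $(\varphi_j,c_j,0)$ is the solution given by Proposition \ref{P2}, applied with the exponent $\alpha/2$. Proposition \ref{P3} yields $\F(\tau_j,w_{p_j})=0$. The expansion \eqref{main} holds for any $f$ and any $n\geq3$, and letting $j\to\infty$ in it we get $Q_\tau(Z_2,Z_2)=0$. By \eqref{Q} this means
$$
\Lambda_f(\tau)=\Gamma_n\,.
$$
This is impossible for $n\leq6$ by Lemma \ref{L1}(i), and for $f\equiv1$ by Proposition \ref{P1}.
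\end{proof}

\begin{remark}[Conformal invariance]
{\rm The Yamabe equation gives an independent check of \eqref{Q2}. Let $n\geq7$, $R=\infty$ and $U=(1+r^2)^{-\frac{n-2}2}$. For harmonic $w$, the function $U/(1+w)$ solves the same equation as $U$, in the metric $g_w$. So there should be no obstruction. Here $\dot u=-Z_2U$, hence $\xi=\frac12r(1+r^2)$, and the integral in \eqref{Q2} is
$$
\frac n2\int_0^\infty\Big(\frac{n-6}{n+4}\,r^4-r^2\Big)\varpi\,.
$$
It does vanish, because $\varpi$ is a multiple of $r^{n+1}(1+r^2)^{-n}$, for which $\int_0^\infty r^4\varpi=\frac{n+4}{n-6}\int_0^\infty r^2\varpi$. Thus the Yamabe bubble lies exactly on the threshold $\Lambda=\Gamma_n$. The profile $W$ used for \eqref{f1} decays more slowly and lies beyond it.}
\end{remark}

\appendix

\section{About conformal coordinates}\label{App}

We construct charts in which the conformal factor equals $1$ and has zero gradient at a given point. We begin with the Schwarzschild manifold, where the chart is explicit.

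\begin{lemma}\label{LA1}
Let $(M,g)$ be given by \eqref{Schw} and let $L>0$. For $|p|$ large there is a chart centered at $p$ and defined on $\overline B_L$ in which $g=g_{w_p}$. The function $w_p$ is harmonic and axially symmetric, $w_p(0)=0$, $\nabla w_p(0)=0$, and
$$
w_p=\frac m2s^n\big(Z_2+sZ_3+O(s^2)\big)\quad\text{in }C^8(\overline B_L),\qquad s=\frac1{|p|}\Big(1+\frac m{2|p|^{n-2}}\Big)^{-b}.
$$
As $|p|\to\infty$, the chart differs from a Euclidean isometry by a map which tends to zero smoothly.
\end{lemma}

\begin{proof}
After a rotation, $p=-|p|e_1$. Put $\theta=m/(m+2|p|^{n-2})$ and $x=p+s|p|\,z$. With the notation \eqref{K},
$$
g=\big(1-\theta+\theta K_s(z)\big)^{2b}\,|dz|^2 .
$$
For small $t$, consider the M\"obius map $y\mapsto z$ defined by $z/|z|^2=y/|y|^2-te_1$. Since $K_t(y)=|y|^{2-n}\,\big|y/|y|^2-te_1\big|^{2-n}$, this map satisfies
$$
|dz|=K_t(y)^b\,|dy|,\qquad K_s(z)K_t(y)=K_{s+t}(y)\,.
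$$
Choosing $t=-\theta s$, we obtain $g=g_{w_p}$ with
$$
w_p=(1-\theta)K_{-\theta s}+\theta K_{(1-\theta)s}-1=\theta(1-\theta)\sum_{\ell\geq2}\big((1-\theta)^{\ell-1}-(-\theta)^{\ell-1}\big)s^\ell Z_\ell\,.
$$
The coefficients in brackets for $\ell=2$ and $\ell=3$ are $1$ and $1-2\theta$. Finally, $\theta(1-\theta)=\frac m2s^{n-2}$ and $\theta=O(s)$.
\end{proof}

\begin{lemma}\label{LA2}
Let $(M,g)$ be as in Theorem \ref{T2} and let $p\in M$. There is a chart centered at $p$ in which $g=\psi^{2b}g_{\R^n}$, where $\psi$ is axially symmetric, $\psi(0)=1$ and $\nabla\psi(0)=0$. The homogeneous terms $\psi_j$ of the Taylor series of $\psi$ satisfy
$$
\psi_2=\beta_1r^2+\beta_2Z_2,\qquad\psi_3=\beta_3Z_3,\qquad\Delta\psi_5\in\R Z_3,\qquad\beta_2\beta_3\neq0\,.
$$
\end{lemma}

\begin{proof}
The metric is locally conformally flat, because the fiber has constant curvature. Composing any conformal chart with a M\"obius map, we arrange that $\psi(0)=1$, that $\nabla\psi(0)=0$, and that $e_1$ is parallel to $\partial_t$ at $p$. The local isometries of the fiber which fix the projection of $p$ act in this chart as M\"obius maps, by Liouville's theorem. They fix the origin, and there their conformal factor equals $1$ and has zero gradient. So they are orthogonal maps, and $\psi$ is axially symmetric.

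If the scalar curvature is $n(n-1)k$, then $\Delta\psi=-\frac14n(n-2)k\,\psi^{a-1}$. Comparing the terms of degree one and three, we get $\Delta\psi_3=0$ and $\Delta\psi_5\in\R\psi_3$. With axial symmetry, this gives the stated form of $\psi_2$, $\psi_3$ and $\psi_5$.

It remains to show that $\beta_2\beta_3\neq0$. In the chart, $\mathring{\ric}=-2\nabla^2(\beta_2Z_2+\beta_3Z_3)+O(r^2)$. By \eqref{Z},
\begin{equation}\label{gradric}
\partial_1|\mathring{\ric}|^2(p)=8n\beta_2\beta_3\,|\nabla^2Z_2|^2 .
\end{equation}
On the other hand, let $\rho$ be the curvature of the fiber. The scalar curvature equation for a warped product integrates to $\s'^2=\rho-k\s^2-2m\s^{2-n}$ for a constant $m$, and then
$$
\mathring{\ric}=(n-2)\,m\,\s^{-n}\,(g-n\,dt\otimes dt)\,.
$$
Here $m\neq0$, since a locally conformally flat Einstein metric has constant sectional curvature. As $\s'>0$, the derivative \eqref{gradric} does not vanish.
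\end{proof}

\end{document}
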